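\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Op}{\mathcal O_{\P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}

\title{Neural dynamic programming for finite horizon stochastic control:\\ a short convergence proof with sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
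\maketitle

\begin{abstract}
We give a short proof of convergence for NNcontPI and Hybrid-Now, the neural network algorithms for stochastic control introduced by Hur\'e, Pham, Bachouch and Langren\'e. One deviation bound and one inequality for a Bellman step handle both algorithms. The only outside result needed is Hoeffding's inequality. The two original theorems are false as printed. We prove them with three corrections: a bound on the biases when the controls are unbounded, and a change of exponents in each of the two rates. Examples show that each correction is necessary.
\end{abstract}

\section{Introduction}

Consider a state process in a compact set $\Xc\subset\R^d$, driven by controls in $\A\subset\R^q$ and by i.i.d.\ noises $(\eps_n)$:
\[
X_{n+1}=F(X_n,\alpha_n,\eps_{n+1}),\qquad n=0,\dots,N-1 .
\]
The controller minimizes $\E[\sum_{n<N}f(X_n,\alpha_n)+g(X_N)]$. Let $P^a(x,\cdot)$ be the law of $F(x,a,\eps_1)$. For a feedback $A:\Xc\to\A$ and a bounded function $W$, put
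\[
T^AW(x)=f(x,A(x))+\int W(y)\,P^{A(x)}(x,dy).
\]
The value functions then satisfy $V_N=g$ and $V_n=\inf_{a\in\A}T^aV_{n+1}$.

Hur\'e, Pham, Bachouch and Langren\'e \cite{HPBL} solve this recursion by training one policy network per date on $M$ simulations. Their two main results, Theorems 4.6 and 4.13, bound the errors of the variants NNcontPI and Hybrid-Now. The first is proved by symmetrization of tail probabilities and two backward inductions. The second also relies on a theorem of Kohler \cite{Kohler} on least squares estimates and on covering numbers of sigmoidal networks. The recent analysis in \cite{LOSS} follows the same symmetrization steps. Methods that train all the policies at once, as in \cite{HanE}, are analyzed in \cite{RS,BCSW,HFG}.

In this paper we compare each step of the algorithms directly with the true value function, which removes one induction. We also treat the regression in Hybrid-Now as one more empirical minimization, covered by the same lemma as the policy search. This makes least squares theory unnecessary.

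Our statements are not the printed ones, which do not hold. They differ in three places. Here $\gamma$ and $\eta$ bound the outer and inner weights of the networks.
\begin{itemize}
\item[1.] In \cite{HPBL} the biases are free. With unbounded controls, both algorithms can then fail to converge (Proposition \ref{p:bias}). We bound the biases in this case, and leave them free when the output activation is a sigmoid.
\item[2.] For NNcontPI, the printed factor $\gamma^{N-n-1}\eta^{N-n-2}$ becomes $(\gamma\eta)^{N-n}$. At no horizon can either power be lowered in all dimensions (Proposition \ref{p:PI}).
\item[3.] For Hybrid-Now, the printed exponent $1/(2(N-n))$ becomes $2^{-(N-n)}$. The two agree when $N-n\le2$, and no larger exponent is valid (Proposition \ref{p:HN}).
\end{itemize}
The computations of \cite{HPBL} already point to these exponents. Its Appendix C arrives at $(\gamma\eta)^{N-n}$, and its recursion for Hybrid-Now takes a square root at every date.

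The tools we use are known. Propagating errors through a reference distribution goes back to policy search by dynamic programming \cite{BKNS}, and is standard for fitted value iteration \cite{MS}. The proof of the contraction inequality is that of Meir and Zhang \cite{MZ} and Maurer \cite{Maurer}. Its application to shallow networks follows \cite{BM,Bach}. The net argument is classical \cite{GKKW}, and a covering bound for pathwise control costs appears in \cite{HFG}.

Sections \ref{s:nets} and \ref{s:algo} describe the networks and the algorithms. The proofs occupy Section \ref{s:conv} and Appendix \ref{a:dev}. Appendix \ref{a:ex} contains the examples, which the proofs do not use.

\section{Preliminaries on the networks}\label{s:nets}

Fix $R\ge1$ such that $|x|\le R$ on $\Xc$. The integers $K,\gamma,\eta\ge1$ may depend on the sample size $M\ge2$, and we write $\Lambda=\gamma\eta$. For an activation $\sigma$, let
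\[
\mathcal N_\sigma=\Big\{x\mapsto c_0+\sum_{i=1}^Kc_i\,\sigma(w_i\cdot x+b_i)\ :\ |w_i|\le\eta,\ b_i\in\R,\ \sum_{i=0}^K|c_i|\le\gamma\Big\}.
\]
The value networks form the class $\Vc=\mathcal N_\sigma$. The policy class $\Ac$ consists of the maps into $\A$ whose coordinates are of the form $\sigma_\A\circ h$, with $h\in\mathcal N_{\rm ReLU}$. The output activation $\sigma_\A$ may depend on the coordinate.

We call \emph{sigmoid} a Lipschitz function $\varsigma$ such that $(1+t^2)\varsigma'(t)$ is essentially bounded. The logistic function, $\tanh$, $\arctan$ and clipping to an interval are examples.

\medskip\noindent
{\bf (HN)} $\sigma$ is a sigmoid. Either $\sigma_\A$ is a sigmoid, or it is Lipschitz and the policy biases are restricted to $|b_i|\le R\eta$.

\medskip\noindent
The activation $\sigma$ is not specified in \cite{HPBL}, where it is used as a bounded Lipschitz function.

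\section{Description of the algorithms}\label{s:algo}

Let $\mu$ be a training distribution on $\Xc$. Both algorithms start from $\hat V_N=g$ and run backward. At date $n$ they draw fresh independent copies $Z^1,\dots,Z^M$ of $Z=(X,\eps_{n+1},\dots,\eps_N)$, where $X\sim\mu$ is independent of the noises, and choose
\begin{equation}\label{erm}
\hat a_n\in\argmin_{A\in\Ac}\frac1M\sum_{m=1}^MY_n(Z^m,A(X^m)).
\end{equation}
As in \cite{HPBL}, minimizers are assumed to exist and to be chosen measurably.

\medskip\noindent
{\bf NNcontPI.} Here $Y_n(Z,a)$ is the total cost of the path that starts from $X$ at date $n$, uses the control $a$, and then follows $\hat a_{n+1},\dots,\hat a_{N-1}$. The estimated value is the expected cost of the learned policies, $\hat V_n=T^{\hat a_n}\hat V_{n+1}$.

\medskip\noindent
{\bf Hybrid-Now.} Here $Y_n(Z,a)=f(X,a)+\hat V_{n+1}(F(X,a,\eps_{n+1}))$. On the same sample one computes
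\[
\tilde V_n\in\argmin_{\Phi\in\Vc}\frac1M\sum_{m=1}^M\big(Y_n(Z^m,\hat a_n(X^m))-\Phi(X^m)\big)^2,
\]
and $\hat V_n$ is $\tilde V_n$ clipped to $[-\|V_n\|_\infty,\|V_n\|_\infty]$.

\medskip
When studying date $n$ we always condition on the samples of the later dates. For both algorithms and every fixed $A$, we then have
\begin{equation}\label{mean}
\E[Y_n(Z,A(X))\mid X]=T^A\hat V_{n+1}(X).
\end{equation}

\section{Convergence analysis}\label{s:conv}

Besides (HN), we make the assumptions of \cite{HPBL}.

\medskip\noindent
{\bf (Hd)} $P^a(x,dy)=r(x,a;y)\mu(dy)$, where $r$ is bounded, and Lipschitz in $(x,a)$ uniformly in $y$.

\smallskip\noindent
{\bf (HR)} $f$ and $g$ are bounded and Lipschitz.

\smallskip\noindent
{\bf (HF)} $F(\cdot,\cdot,e)$ is $C(e)$-Lipschitz. We normalize $C\ge1$, and set $\rho=\E[\max_{m\le M}C(\eps^m)]<\infty$ for i.i.d.\ copies $\eps^m$ of the noise.

\medskip\noindent
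We also assume that there are optimal feedbacks $a_k^{\rm opt}$, that is, $T^{a_k^{\rm opt}}V_{k+1}=V_k$. Write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. For a fixed $n<N$, the approximation errors are
\[
\delta_\Ac=\max_{n\le k<N}\inf_{A\in\Ac}\|A-a_k^{\rm opt}\|_1,\qquad
\delta_\Vc=\max_{n\le k\le N}\inf_{\Phi\in\Vc}\|\Phi-V_k\|_2 .
\]
The letter $c$ denotes constants that depend only on $N,d,q,R$, the activations, $\E[C(\eps_1)]$ and the bounds in (Hd) and (HR). All networks are $c\Lambda$-Lipschitz, and those in $\Vc$ are bounded by $c\gamma$. As in \cite{HPBL}, $x_M=\Op(y_M)$ means that $\P(|x_M|>\kappa y_M)\to0$ for some constant $\kappa$.

\subsection{The NNcontPI algorithm}

\begin{theorem}\label{t:PI}
Let
\[
s_M=\frac1{\sqrt M}\min\Big\{(\sqrt\rho\,\gamma\eta)^{N-n},\ \sqrt{K\log(M\rho\gamma\eta)}\Big\}.
\]
Then $\hat V_n\ge V_n$, and
\[
\E\|\hat V_n-V_n\|_1\le c\,(s_M+\delta_\Ac),\qquad
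\|\hat V_n-V_n\|_1=\Op\big(s_M\sqrt{\log M}+\delta_\Ac\big).
\]
\end{theorem}

\noindent{\bf Comment.} The first term of the minimum corrects the factor $\rho^{N-n-1}\gamma^{N-n-1}\eta^{N-n-2}$ of \cite[Theorem 4.6]{HPBL}. For $N-n\ge2$, its power of $\rho$ is at most the printed one. The second term shows that, for networks of moderate width, the horizon affects only the constant.

\medskip
The proof rests on two lemmas. The first is deterministic.

\begin{lemma}\label{l:step}
Let $n\le k<N$, let $W$ be bounded and measurable, and let $\hat a\in\Ac$ satisfy $\int T^{\hat a}W\,d\mu\le\inf_{A\in\Ac}\int T^AW\,d\mu+\Delta$. Then
\[
\|T^{\hat a}W-V_k\|_1\le\Delta+c\,\delta_\Ac+c\,\|W-V_{k+1}\|_1 .
\]
\end{lemma}

\begin{proof}
Put $e=\|r\|_\infty\|W-V_{k+1}\|_1$. By (Hd) and (HR), every feedback $A$ satisfies, pointwise,
\[
|T^AW-T^AV_{k+1}|\le e,\qquad 0\le T^AV_{k+1}-V_k\le c\,|A-a_k^{\rm opt}| .
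\]
Hence
\[
\|T^{\hat a}W-V_k\|_1\le e+\int(T^{\hat a}V_{k+1}-V_k)\,d\mu
\le3e+\Delta+\inf_{A\in\Ac}\int(T^AV_{k+1}-V_k)\,d\mu,
\]
and the infimum is at most $c\,\delta_\Ac$.
\end{proof}

For the second lemma, let $\Uc$ be $\Ac$, $\Vc$ or $\Ac\times\Vc$. Let $\ell(z,u)$ be a loss that is bounded by $B\ge1$ and is $L(z)$-Lipschitz in $u$, with $L\ge1$, for $u$ among the values of the networks. Define
\[
G(U)=\frac1M\sum_{m=1}^M\ell(Z^m,U(X^m))-\E[\ell(Z,U(X))],\qquad
\Delta=\sup_\Uc G-\inf_\Uc G .
\]
If $\hat U$ has an empirical loss no larger than that of $U$, then its expected loss exceeds that of $U$ by at most $G(U)-G(\hat U)\le\Delta$.

\begin{lemma}\label{l:dev}
Let $\lambda^2=\E[L(Z)]\,\E[\max_mL(Z^m)]$. Then:
\begin{itemize}
\item[(i)] $\E[\Delta]\le c\,\lambda\Lambda/\sqrt M$;
\item[(ii)] $\Delta\le c\,B\sqrt{K\log(M\lambda\Lambda)/M}$ with probability at least $1-c/\sqrt M$, and also in expectation.
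\end{itemize}
\end{lemma}

\begin{proof}
See Appendix \ref{a:dev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PI}]
\emph{Step 1.} Fix $k\ge n$. The loss $Y_k$ is bounded by $c$. Changing the first control by $u$ moves the next state by at most $C(\eps_{k+1})|u|$. Each later transition multiplies the gap by at most $c\Lambda C(\eps_i)$, because the later policies are $c\Lambda$-Lipschitz. So $Y_k$ is Lipschitz in the control, with
\[
L=c\,\Lambda^{N-k-1}\prod_{i=k+1}^NC(\eps_i).
\]
By independence of the noises, $\lambda\le c\,\Lambda^{N-k-1}\rho^{(N-k)/2}$. Lemma \ref{l:dev} shows that the corresponding deviation $\Delta_k$ satisfies $\E[\Delta_k]\le c\,s_M$.

\emph{Step 2.} By \eqref{erm} and \eqref{mean}, Lemma \ref{l:step} applies with $W=\hat V_{k+1}$ and $\Delta=\Delta_k$. Since $\hat V_k=T^{\hat a_k}\hat V_{k+1}$ and $\hat V_N=V_N$, backward induction gives
\[
\|\hat V_n-V_n\|_1\le c\,\Big(\delta_\Ac+\sum_{k=n}^{N-1}\Delta_k\Big).
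\]
Taking expectations gives the first estimate, and Markov's inequality for $\sum\Delta_k$ gives the second. Finally, $\hat V_n\ge V_n$ because $\hat V_n$ is the cost of a policy.
\end{proof}

\subsection{The Hybrid-Now algorithm}

\begin{theorem}\label{t:HN}
Assume that $\gamma^4K\log M/M\to0$ and $\gamma^4\rho^2\eta^2\log M/M\to0$. Let
\[
\omega_M=\frac{\gamma^4K\log M}M+\Big(\frac{\gamma^4\rho^2\eta^2\log M}M\Big)^{1/2}+\delta_\Vc^2+\delta_\Ac .
\]
Then $\|\hat V_n-V_n\|_2=\Op\big(\omega_M^{\,2^{-(N-n)}}\big)$.
\end{theorem}

\noindent{\bf Comment.} The growth conditions are those of \cite[Theorem 4.13]{HPBL}. The bound printed there is $\omega_M^{1/(2(N-n))}$, for the weaker $L^1$ norm.

\begin{proof}
Put $e_k=\|\hat V_k-V_k\|_2$. Since $e_k\le c$, we may assume that $\omega_M\le1$.

\emph{Step 1.} Let $\Delta_k$ be the deviation of the loss $Y_k$ on $\Ac$. Let $\Delta_k'$ be that of the loss $(Y_k(z,a)-v)^2$, a function of $u=(a,v)$, on $\Ac\times\Vc$. Using the product class allows $\hat a_k$ to depend on the regression sample.

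Both losses are bounded by $c\gamma^2$, and are Lipschitz with $L=c\gamma\Lambda C(\eps_{k+1})$. At the last date $\hat V_N=g$, so there we may take $L=c\gamma C(\eps_N)$. We use Lemma \ref{l:dev}(i) and Markov's inequality at the last date. At the other dates we use Lemma \ref{l:dev}(ii), where $\log(M\lambda\Lambda)\le c\log M$ for large $M$. With probability tending to one,
\begin{equation}\label{stat}
\Delta_{N-1}+\Delta_{N-1}'\le\omega_M,\qquad
\Delta_k+\Delta_k'\le c\,\omega_M^{1/2}\quad(k<N-1).
\end{equation}

\emph{Step 2.} Let $\bar V_k=T^{\hat a_k}\hat V_{k+1}$. By \eqref{mean}, the expected squared loss of a pair $(A,\Phi)$ is $\|\Phi-T^A\hat V_{k+1}\|_2^2$ plus a term that does not depend on $\Phi$. Therefore
\begin{equation}\label{reg}
\|\tilde V_k-\bar V_k\|_2^2\le\inf_{\Phi\in\Vc}\|\Phi-\bar V_k\|_2^2+\Delta_k' .
\end{equation}
Clipping does not increase the distance to $V_k$, so $e_k\le(\Delta_k')^{1/2}+\delta_\Vc+2\|\bar V_k-V_k\|_2$. Both $\bar V_k$ and $V_k$ are bounded by $c$, whence $\|\bar V_k-V_k\|_2^2\le c\,\|\bar V_k-V_k\|_1$. Lemma \ref{l:step} now gives
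\[
e_k^2\le c\,\big(\Delta_k+\Delta_k'+\delta_\Vc^2+\delta_\Ac+e_{k+1}\big).
\]
On the event \eqref{stat}, we get $e_{N-1}\le c\,\omega_M^{1/2}$, and $e_k^2\le c\,(\omega_M^{1/2}+e_{k+1})$ for $k<N-1$. By induction, $e_n\le c\,\omega_M^{2^{-(N-n)}}$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{l:dev} also works with $\lambda^2=\E[L(Z)^2]$. If $C(\eps_1)$ is square integrable, as for Gaussian Euler schemes, then $\rho$ may be replaced by a constant in both theorems.
\end{remark}

\section{Conclusion}

Both algorithms converge because an empirical minimizer is nearly optimal for the expected loss, and because a bounded transition density carries the error from one date to the next. The powers of $\gamma$ and $\eta$ in Theorem \ref{t:PI} and the exponent in Theorem \ref{t:HN} cannot be improved without further assumptions.

\appendix

\section{Proof of Lemma \ref{l:dev}}\label{a:dev}

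The letters $\xi_m,\xi_{mi}$ denote independent uniform random signs.

\begin{lemma}[\cite{MZ,Maurer}]\label{l:con}
Let $\psi_m$ and $\phi_{mi}$ be finitely many bounded functions on a set $\Theta$, such that $|\psi_m(\theta)-\psi_m(\theta')|\le\max_i|\phi_{mi}(\theta)-\phi_{mi}(\theta')|$. Then
\[
\E\sup_\theta\sum_m\xi_m\psi_m(\theta)\le\sum_i\E\sup_\theta\sum_m\xi_m\phi_{mi}(\theta).
\]
\end{lemma}

\begin{proof}
Put $S_m=\sum_i\xi_{mi}\phi_{mi}$. By Jensen's inequality, $|\psi_m(\theta)-\psi_m(\theta')|\le\E|S_m(\theta)-S_m(\theta')|$. So, for any bounded function $u$ on $\Theta$,
\begin{align*}
2\,\E\sup(u+\xi_m\psi_m)&=\sup_{\theta,\theta'}\big[u(\theta)+u(\theta')+\psi_m(\theta)-\psi_m(\theta')\big]\\
&\le\E\sup_{\theta,\theta'}\big[u(\theta)+u(\theta')+|S_m(\theta)-S_m(\theta')|\big]=2\,\E\sup(u+S_m).
\end{align*}
In the last step, the absolute value is dropped by symmetry in $(\theta,\theta')$, and $-S_m$ has the law of $S_m$. Replace each $\xi_m\psi_m$ by $S_m$ in turn, conditioning on the other terms. Then split the supremum over $i$.
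\end{proof}

\begin{lemma}\label{l:net}
Let $\Hc$ be $\Vc$, or the class formed by one coordinate of $\Ac$.
\begin{itemize}
\item[(a)] For $x_1,\dots,x_M\in\Xc$ and $v\in\R^M$, we have $\Rc(\Hc):=\E\sup_{h\in\Hc}\sum_m\xi_mv_mh(x_m)\le c\Lambda|v|$.
\item[(b)] For $0<\nu\le1/2$, $\Hc$ has a $\nu$-net for the uniform norm with at most $(K\Lambda/\nu)^{cK}$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Large biases.} Let $\varsigma$ be a sigmoid and $S\ge1$. Put $\tau(t)=S\arctan(t/S)$, so that $|\tau|\le2S$. If $|s|\le S$, then $1+t^2/S^2\le3(1+(t+s)^2)$, and so $|\varsigma'(t+s)|\le c\,\tau'(t)$. Hence
\begin{equation}\label{sig}
|\varsigma(t+s)-\varsigma(t'+s')|\le c\,\big(|s-s'|+|\tau(t)-\tau(t')|\big)\qquad\text{for }|s|,|s'|\le S .
\end{equation}
With $S=R\eta$, this says that a neuron of $\Vc$ is $c$-Lipschitz in the pair $(w\cdot x,\tau(b))$.

For a ReLU neuron, $(w\cdot x+b)_+=(w\cdot x+\bar b)_++(b-R\eta)_+$ on $\Xc$, where $\bar b$ is $b$ clipped to $[-R\eta,R\eta]$. Thus $h\in\mathcal N_{\rm ReLU}$ equals $t+\bar h$, where $t$ is a constant and $\bar h$ has clipped biases. Since $|\bar h|\le2R\Lambda$, we may apply \eqref{sig} with $S=2R\Lambda$. It shows that $\sigma_\A(h(x))$ is $c$-Lipschitz in the pair $(\bar h(x),\tau(t))$. In the second case of (HN) this is trivially true, since $t=0$.

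\emph{Step 2: Proof of (a).} By Cauchy--Schwarz, the forms $w\cdot x$ and the constants in $[-2R\eta,2R\eta]$ have $\Rc\le c\eta|v|$. By Step 1 and Lemma \ref{l:con}, so does the set of neurons $\varphi$ of $\Vc$ or of $\bar h$. Write $\Sigma_\varphi=\sum_m\xi_mv_m\varphi(x_m)$, and let $\varphi_0$ be the neuron with $w=b=0$. Then
\[
\E\sup_\varphi|\Sigma_\varphi|\le\E|\Sigma_{\varphi_0}|+\E\sup_\varphi\Sigma_\varphi+\E\sup_\varphi(-\Sigma_\varphi)\le c\eta|v| .
\]
Since $\sum|c_i|\le\gamma$, the class $\Vc$ and the class of the $\bar h$ have $\Rc\le c\Lambda|v|$. So do the constants $\tau(t)$. One more use of Lemma \ref{l:con} handles $\sigma_\A$.

\emph{Step 3: Proof of (b).} By Step 1, a network is described by at most $cK$ parameters in $[-c\Lambda,c\Lambda]$. Changing each of them by at most $u$ changes the network uniformly by at most $cK\Lambda u$. Pick one network in each occupied cell of a grid of mesh $\nu/(cK\Lambda)$.
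\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dev}]
(i) Let $(\tilde Z^m)$ be an independent copy of the sample. By Jensen's inequality, and because $Z^m$ and $\tilde Z^m$ may be exchanged,
\begin{align*}
\E\sup(\pm G)&\le\frac1M\,\E\sup_U\sum_m\xi_m\big[\ell(Z^m,U(X^m))-\ell(\tilde Z^m,U(\tilde X^m))\big]\\
&\le\frac2M\,\E\sup_U\sum_m\xi_m\,\ell(Z^m,U(X^m)).
\end{align*}
Given the sample, apply Lemma \ref{l:con} with $\phi_{mi}(U)=\sqrt{q+1}\,v_mU_i(X^m)$ and $v_m=L(Z^m)$. Lemma \ref{l:net}(a) then gives $\E[\Delta]\le c\Lambda\,\E|v|/M$. Finally $|v|^2\le(\max_mv_m)\sum_mv_m$, so $\E|v|\le\lambda\sqrt M$ by Cauchy--Schwarz.

(ii) Since $\Delta\le4B$, we may assume that $K\le M$, and the bound in expectation follows from the bound in probability. Take $\nu=1/(M\lambda)$ in Lemma \ref{l:net}(b). This gives a $c\nu$-net of $\Uc$ with at most $(M\lambda\Lambda)^{cK}$ elements. Hoeffding's inequality states that $\P(|G(U)|>t)\le2e^{-Mt^2/(2B^2)}$ for each $U$. By a union bound, $|G|\le cB\sqrt{K\log(M\lambda\Lambda)/M}$ on the net, except with probability $2/M$.

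Moving $U$ to the nearest point of the net changes $G$ by at most $c\nu\,(\frac1M\sum_mL(Z^m)+\E[L(Z)])$. This has mean at most $c/M$, so it exceeds $1/\sqrt M$ with probability at most $c/\sqrt M$.
\end{proof}

\section{Necessity of the corrections}\label{a:ex}

\subsection{Free biases with unbounded controls}

\begin{proposition}\label{p:bias}
If the biases are free and $\sigma_\A$ is the identity, both algorithms can fail to converge, although $\delta_\Ac=\delta_\Vc=0$ and the growth conditions of \cite{HPBL} hold.
\end{proposition}

\begin{proof}
Let $\mu$ be uniform on $\Xc=[-2,2]$, let $\A=\R$, and let $\sigma$ be clipping to $[0,1]$. The noise consists of a variable $\zeta$ with density $(1-|t|)_+$ and of independent uniform signs $(s_k)_{k\ge1}$. Let $\psi$ be the odd piecewise linear function with $\psi(0)=0$ and $\psi(k)=s_k$. Set
\[
F=\zeta+\psi(a),\qquad f=\tfrac12\min(|a|,1),\qquad g=1+x .
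\]
Then (HR) and (HF) hold, and so does (Hd), with $r=4\,\E(1-|y-\psi(a)|)_+$. Since $\E\psi(a)=0$, we have $a_n^{\rm opt}=0$ and $V_n=1$ for $n<N$. Both approximation errors vanish once $\gamma\ge5$.

At the last date, $Y_{N-1}\ge\zeta+\frac12$, with equality when $\psi(a)=-1$. Almost surely, some integer $k$ has $s_k=-1$ in all $M$ samples. The constant policy $(0\cdot x+k)_+$ is then a minimizer in \eqref{erm}. With this choice, NNcontPI gives $\hat V_n\ge\frac32$ for all $n<N$. Hybrid-Now regresses the labels $\zeta^m+\frac12$. By Lemma \ref{l:dev}(ii) for $\Vc$, we get $\|\hat V_{N-1}-\frac12\|_2\to0$ in probability.
\end{proof}

\subsection{Construction by levels}

In the next two examples, $\A=[0,1]^q$, $\sigma_\A$ is clipping to $[0,1]$, and $C$ is constant. They work for every choice of minimizers, and with free or bounded policy biases. With bounded biases, minimizers exist by compactness.

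The state space is the closure of a sequence of \emph{levels}, built one after the other. Level $l$ comes with a scale $p$, network sizes $K,\gamma,\eta\ge l$, and a sample size $M$ large enough for the growth conditions of \cite{HPBL}. These network sizes are kept until the sample size of the next level is reached. The later levels receive a total mass below $M^{-2}$, which makes them negligible at level $l$. The constants in (Hd), (HR) and (HF), and hence the constants $c$, stay bounded whatever these choices.

Within a level, one parameter is sent to a limit. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide factors that may depend on $p$ and on the earlier levels, but not on this parameter. We show that, with probability at least $1/2$, the error exceeds the disputed bound by a factor tending to infinity. The parameter is fixed once this factor exceeds $l$.

\subsection{The exponent for NNcontPI}

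The idea is that steep later policies amplify tiny changes of the first control, and that tiny changes can be fitted to the noise at many points.

\begin{proposition}\label{p:PI}
Let $N\ge1$ and $\beta<N$. There is a problem satisfying all our assumptions for which the error $\|\hat V_0-V_0\|_1$ of NNcontPI is not of order
\[
(\rho\gamma)^N\eta^\beta\sqrt{\log M/M}+\delta_\Ac,
\]
either in expectation or in probability. The same holds with $\gamma$ and $\eta$ exchanged.
\end{proposition}

\begin{proof}
Choose $d$ with $Nd/(d+8)>\beta$, and let $q=2$, with controls $a=(a_1,a_2)$. The scales satisfy $p_{l+1}\le p_l/8$ and $p_1\le1/8$. The parameter is an integer $h\to\infty$, and
\[
\eta=h^{d+8},\qquad m=h^{2N},\qquad s=\tfrac12\eta^{1-N},\qquad M=h^u,\qquad\kappa=\sqrt{m^d/M},
\]
where $u$ is a large integer depending on $d$ and $N$. A level consists of the grid
\[
\Gamma=\{p(\mathbf 1+i/m):i\in\{0,\dots,m-1\}^d\}
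\]
and of the segment $I=[2+p,2+p+1/\eta]$ on the first axis. Each carries a uniform mass $p$. The remaining mass is uniform on the segment $I_0=[3,4]$ of the same axis, to which we assign $\eta=1$.

Let $v(x)\in[0,1]$ be the relative position of $x$ in its segment. Define
\[
\begin{array}{lll}
b=a_1,&f=|a_1-v(x)|/\eta&\text{on the segments},\\
b=(\min(a_2,2s)-s)_+,\quad&f=\kappa a_2/s&\text{on the grids}.
\end{array}
\]
Let $g=v$ on $I_0$, and $g=0$ elsewhere. The noise selects the segment of each level with probability equal to its mass, and $I_0$ otherwise. It also draws $\zeta$ uniformly in $[0,2]$. Then $F$ is the point of the selected segment with relative position ${\rm dist}(\zeta+\eta b,2\mathbb Z)$, where $\eta$ is that of the selected segment.

The functions $b$, $f$ and $F$ are uniformly Lipschitz, because $1/\eta\le p$ and $\kappa/s\le p$. The law of $F$ does not depend on $(x,a)$ and has density at most $2$. So the assumptions hold. The feedback equal to $(v,0)$ on the segments and to $0$ on the grids is optimal, and $\hat V_k-V_k\ge f(\cdot,\hat a_k)$.

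\emph{Step 1: Interpolation.} Consider a compactly supported piecewise linear function of a unit linear form, whose slope has total variation $J$. It is a ReLU network with $\sum|c_i|=J/\eta$. Up to the current level, the optimal feedback needs only $J\lesssim\eta$.

By Parseval's identity, any function $\Gamma\to[0,2s]$ is a sum of modes $\cos(2\pi k\cdot i/m+\theta_k)$, $k\in\{1,\dots,m\}^d$, with total amplitude at most $2sm^{d/2}$. (Expanding networks in Fourier modes is Barron's idea \cite{Barron}.) Each mode is a function of $k\cdot x/|k|$. On $\Gamma$, this form takes at most $dm^2$ values, spaced by $\gtrsim m^{-2}$, and its ranges on different grids are separated by $\gtrsim1$. So a mode can be interpolated with $J\lesssim m^4$, by a function vanishing on the other grids. The total cost is $\lesssim sm^{d/2+4}\le\eta$. The earlier grids cost $O(1)$.

We can therefore choose $\gamma\lesssim1$ and $K$ so that $\delta_\Ac\le cM^{-2}$, and so that the second coordinate of $\Ac$ takes arbitrary values in the respective ranges $[0,2s]$ on all the grids built so far.

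\emph{Step 2: Amplification.} Apply Theorem \ref{t:PI}, and use that $\hat a_{k,1}-v$ is $O(1)$-Lipschitz as a function of $v$ on $I$. For $u$ large, with probability tending to one, $|\hat a_{k,1}-v|\le\eta^{-N}$ on $I$ for all $k\ge1$. Fix such policies.

Take two paths with the same noise, started with $b=s$ and $b=0$, and let $D$ be the difference of their costs after date $0$. Then $D$ is bounded and centered. With probability $\gtrsim1$, the noise selects $I$ exactly $N-1$ times and then $I_0$. Under the exact feedback $v$, the two arguments of ${\rm dist}(\cdot,2\mathbb Z)$ differ by at most $1/2$ at each of these steps. So, with conditional probability at least $2^{-N}$, no integer ever separates them. In that case each visit to $I$ multiplies the gap in $b$ by $\eta$, and $|D|=\eta^{N-1}s=1/2$. Passing from $v$ to the learned policies changes $D$ by $o(1)$ on this event. Hence ${\rm Var}(D)\gtrsim1$.

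\emph{Step 3: Overfitting.} With probability tending to one, no sample of date $0$ starts in a later level, and each $x\in\Gamma$ carries a number $n_x$ of samples within a factor $2$ of $Mp/m^d$. Only $a_2$ matters on the grids, only $a_1$ matters on the segments, and values $a_2>2s$ bring no gain. By Step 1, problem \eqref{erm} is therefore solved separately at each grid point.

Relative to $a_2=0$, the summed cost at $x$ is nonnegative for $a_2\le s$. For $a_2=2s$ it equals $2\kappa n_x$ plus a sum of $n_x$ independent copies of $D$. Since $\kappa\sqrt{n_x}\le1$, the Berry--Esseen theorem shows that this is negative with probability $\gtrsim1$. In that case $f(x,\hat a_0(x))\ge\kappa$. Given the starting points, these events are independent for different $x$. So, with probability tending to one,
\[
\|\hat V_0-V_0\|_1\gtrsim\kappa=\eta^{Nd/(d+8)}/\sqrt M .
\]
As $\rho\gamma\lesssim1$ and $\log M\lesssim\log\eta$, this proves the first claim. By homogeneity of the ReLU, the same networks are available when the values of $\gamma$ and $\eta$ are exchanged.
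\end{proof}

\subsection{The exponent for Hybrid-Now}

The idea is that an error $\tau$ makes the next policy wrong on an atom of mass $\tau$. The regression then fits this outlier at the price of an error of about $\sqrt\tau$.

\begin{proposition}\label{p:HN}
Let $N\ge1$ and $\beta>2^{-N}$. There is a problem with $d=q=1$, satisfying the assumptions of Theorem \ref{t:HN}, for which the error $\|\hat V_0-V_0\|_1$ of Hybrid-Now is not $\Op(\omega_M^\beta)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be $C^2$ and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\sigma'(1/2)>0$. The scales satisfy $p_{l+1}\le p_l/(4N)$ and $p_1\le1/(8N)$. Fix $u\ge4+10\cdot2^N$ with $4+2^{-N}u<\beta u$. The parameter is $t\to0$, and
\[
\tau_0=t^u,\qquad\tau_i=t^2\sqrt{\tau_{i-1}}=t^{4+2^{-i}(u-4)}\qquad(1\le i\le N).
\]
In particular, $\tau_{i-1}\le t^{10}\tau_i$. A level has $N$ \emph{cells}. With $y_i=3ip$, cell $i$ consists of the segment $I_i=[y_i-\tau_i,y_i+\tau_i]$, of uniform mass $p$, and of the atom $z_i=y_i+t$, of mass $\tau_{i-1}$. The remaining mass sits at $x_*=2$.

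Let $g=0$. Let $f=ta$ at each $z_i$, $f=t(1-a)$ on $I_1$, $f=0$ on the other segments, and $f=1$ at $x_*$. The noise selects each segment with probability equal to its mass, and otherwise sends the state to $x_*$. If it selects $I_i$, then
\[
F=y_i+\tfrac12\tau_i\big(\zeta-pa\,\mathbf 1_{\{x\in\text{cell }i+1\}}\big),
\]
where $\zeta$ has density $(1-|\cdot|)_+$ and cell $i+1$ is that of the same level (empty if $i=N$). Each cell is at distance at least $p$ from the rest of $\Xc$, so (Hd), (HR) and (HF) hold uniformly.

For $n<N$, $V_n$ is a nonnegative constant plus $\mathbf 1_{\{x_*\}}$. The feedback equal to $1$ on the segments $I_1$ and to $0$ elsewhere is optimal. Choose $K=\gamma=\eta\lesssim1$ so large that the following hold.
\begin{itemize}
\item Apart from the later levels, $\Ac$ realizes every $[0,1]$-valued function that is constant on each current cell and on each earlier segment.
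\item $\Vc$ contains each $V_n$. For each $i$, it also contains a function equal to $V_n$ off cell $i$, and to $V_n+(x-y_i)+O((x-y_i)^2)$ on that cell. (Use one neuron centered at $y_i$, and one in each adjacent gap.)
\end{itemize}
Policies are then $O(1)$-Lipschitz, and value networks have second derivatives $O(1)$. Take $M$ so large that $\omega_M\le2\tau_0$ and that, with probability at least $1/2$, all $\Delta_k$ and $\Delta_k'$ are at most $\tau_0^2$. On this event, we prove for $i=1,\dots,N$ that
\begin{equation}\label{ind}
\|\hat V_{N-i}-V_{N-i}\|_1\lesssim\tau_i,\qquad\hat V_{N-i}'\ge\tfrac12\ \text{ on }I_i .
\end{equation}
For $i=N$, the second bound gives $\|\hat V_0-V_0\|_1\gtrsim\tau_N\ge t^{4+2^{-N}u}$. Since $\omega_M^\beta\lesssim t^{\beta u}$, this proves the proposition.

Let $n=N-i$, and assume \eqref{ind} for $i-1$ if $i\ge2$. Put $\phi=T^{\hat a_n}V_{n+1}-V_n$, which equals $f(\cdot,\hat a_n)$ off $x_*$ and vanishes at $x_*$. By (Hd) and Lemma \ref{l:step},
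\begin{equation}\label{phi}
\bar V_n=V_n+\phi+O(\tau_{i-1})\ \text{ uniformly},\qquad\int\phi\,d\mu\lesssim\tau_{i-1}.
\end{equation}

\emph{Step 1: The policy.} We show that $\hat a_n=1-O(t)$ on cell $i$. For $i=1$ this follows from \eqref{phi} and the Lipschitz bound.

Let $i\ge2$. On cell $k$ we have $T^a\hat V_{n+1}=f(\cdot,a)+w_k(a)$, where $w_1$ is constant. By (Hd) and \eqref{ind}, each $w_k$ is $O(\tau_{i-1})$-Lipschitz, and $w_i'\le-p^2\tau_{i-1}/4$. Compare $\hat a_n$ with the policy that minimizes $T^a\hat V_{n+1}$ pointwise on the earlier levels, equals $1$ on cells $1$ and $i$, and equals $\hat a_n(z_k)$ on each other cell $k$. Off $I_i$, this policy increases the expected loss by at most $O(t\tau_{i-1})$. On $I_i$, it decreases the loss by $\gtrsim\tau_{i-1}\int_{I_i}(1-\hat a_n)\,d\mu$. Since $\hat a_n$ is optimal up to $\tau_0^2$, this integral is $O(t)$. The Lipschitz bound then gives the claim.

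\emph{Step 2: The regression.} By Step 1, $\phi(z_i)=t+O(t^2)$. The atoms $z_k$ with $k<i$ have mass at most $t^{10}\tau_{i-1}$. On the heavier atoms, \eqref{phi} gives $\phi\lesssim t^{10}$. On the segments, \eqref{phi} and the Lipschitz bound give $\phi\lesssim\sqrt{\tau_{i-1}}\le t^4$. Hence the integral of $\phi^2$ off $z_i$ is $O(t^4\tau_{i-1})=O(\tau_i^2)$, and
\[
\|\bar V_n-V_n-t\mathbf 1_{\{z_i\}}\|_2\lesssim\tau_i .
\]
The function in $\Vc$ chosen above for cell $i$ satisfies the same bound. By \eqref{reg}, so does $\tilde V_n$.

This gives the first part of \eqref{ind}. It also shows that $\tilde V_n-V_n$ equals $t+O(t^2)$ at $z_i$, and is $O(t^2)$ somewhere on $I_i$. Since $\tilde V_n''=O(1)$, it follows that $\tilde V_n'=1+O(t)$ on $I_i$. Clipping is inactive there, because $\|V_n\|_\infty$ exceeds the value of $V_n$ on $I_i$ by $1$. This proves the second part of \eqref{ind}.
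\end{proof}

\end{document}
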